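\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Stability and Energy Drift of Predictor--Corrector Schemes for Self-Consistent Molecular Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study molecular dynamics schemes that replace the self-consistent field calculation by a linear prediction and a single correction. For Kolafa's always stable predictor--corrector method of any length $n$, we prove that the customary damping $n/(2n-1)$ is exactly the stability limit when the nuclei are frozen, and that the limit is $1/2$ when they move harmonically. We then determine the energy drift. If the response matrices are constant, the drift is a friction of order $h^{2n-1}$, as the near reversibility of the method suggests. In general it is of order $h^2$ for every $n$, and it can heat the system. Finally, we show that no linear predictor that is stable for all convergent field iterations has a smaller worst-case order of drift.
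\end{abstract}

\section{Introduction}

Let $\T^d=\R^d/(2\pi\mathbb Z)^d$ be a periodic box, and let $U(q,x)$ be a smooth energy on $\T^d\times\R^m$. Here $q$ collects the nuclear positions, and $x$ the induced dipoles or electronic unknowns. Suppose that $x_*:\T^d\to\R^m$ is a smooth branch of nondegenerate minimizers:
\begin{equation}\label{eq:scf}
\nabla_xU(q,x_*(q))=0,\qquad H(q):=\nabla_x^2U(q,x_*(q))>0 .
\end{equation}
With unit masses and $V(q):=U(q,x_*(q))$, the equations of motion are
\begin{equation}\label{eq:bo}
\dot q=v,\qquad \dot v=-\nabla V(q)=-\nabla_qU(q,x_*(q)).
\end{equation}
They conserve the energy $E(q,v):=\frac12|v|^2+V(q)$. We write $X:=Dx_*$, and we let $L:=v\cdot\nabla_q-\nabla V\cdot\nabla_v$ denote differentiation along \eqref{eq:bo}.

System \eqref{eq:bo} is the basic model of Born--Oppenheimer and polarizable molecular dynamics. Its main cost is the solution of \eqref{eq:scf} at every step. In practice one extrapolates $x$ from earlier steps and stops the iteration early, which causes a systematic drift of the energy \cite{pulay04,remler90}. The drift is usually attributed to the loss of time reversibility, and the standard remedies restore reversibility exactly \cite{niklasson06} or to high order \cite{kolafa04,niklasson09}.

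Kolafa \cite{kolafa04} introduces the always stable predictor--corrector (ASPC) method. It combines a predictor of length $n$ with one iteration damped by the factor $\omega=n/(2n-1)$. The method is second-order accurate in the step $h$, but its reversibility error has order $2n-1$, and the latter is put forward as the order of long-time energy conservation. The damping is meant to give stability whenever the undamped iteration converges. We know of no proof of either property for general $n$, and the stability criterion does not involve the motion of the nuclei.

K\"uhne, Krack, Mohamed, and Parrinello \cite{kuehne07} build second-generation Car--Parrinello dynamics on this predictor; see also \cite{cp2k}. They model the force error as a friction and compensate it by noise. The friction law is an assumption, supported by simulation.

Lin, Lu, and Shao \cite{lin14} analyze the exactly reversible scheme of \cite{niklasson06} in the linear response regime. An, Lin, and Lindsey \cite{an22} prove finite-time error bounds for extended Lagrangian dynamics. These works do not concern ASPC. Faou, Hairer, and Pham \cite{faou04} show that reversible, non-symplectic one-step methods can drift along rotating orbits. Our counterexample uses their mechanism.

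Here we settle the questions of stability, drift, and friction for ASPC of every length, in Kolafa's setting of forces $-\nabla_qU$.
\begin{enumerate}
\item With frozen nuclei, ASPC is stable for all convergent iterations if and only if $0<\omega\le n/(2n-1)$. For harmonic systems with moving nuclei, the condition is $0<\omega\le1/2$. The customary value is therefore not always stable.
\item With constant response matrices, an exact-order friction law holds at order $h^{2n-1}$, even for anharmonic $V$ and nonlinear $x_*$.
\item In general, the drift of a stable linear predictor has the order of its \emph{accuracy}, whatever its order of reversibility. For ASPC this order is $h^2$, and the drift can have either sign.
\item A predictor that is stable for all convergent iterations has order at most two. Hence no such predictor conserves energy beyond times of order $h^{-2}$ for all systems.
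\end{enumerate}

Section~\ref{sec:scheme} defines the schemes and treats their stability. Section~\ref{sec:error} contains the error estimates and the two drift laws. Section~\ref{sec:example} gives an explicit example that attains the general drift law.

\section{A Family of Predictor--Corrector Schemes}\label{sec:scheme}

\subsection{Definition of the Schemes}

Let $t_k=kh$. A \emph{corrector} is a smooth map $G(q,p)$ with $G(q,x_*(q))=x_*(q)$. It may consist of any fixed number of iterations. Given real coefficients $a_j,b_j$, the scheme is
\begin{subequations}\label{eq:scheme}
\begin{gather}
p_k=\sum_{j=1}^n\big(a_jp_{k-j}+b_jx_{k-j}\big),\qquad x_k=G(q_k,p_k)\qquad(k\ge n),\label{eq:pc}\\
q_{k+1}=q_k+hv_k+\frac{h^2}2F_k,\qquad v_{k+1}=v_k+\frac h2(F_k+F_{k+1}),\label{eq:verlet}
\end{gather}
\end{subequations}
where $F_k:=-\nabla_qU(q_k,x_k)$. Unless stated otherwise, we start from $p_k=x_k=x_*(q_k)$ for $0\le k<n$. The scheme is explicit, and $q_{k+1}-2q_k+q_{k-1}=h^2F_k$. Polynomial extrapolation and the dissipative recursion of \cite{niklasson09} are predictors of the form \eqref{eq:pc}.

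Define
\[
\alpha(\zeta):=1-\sum_{j=1}^na_j\zeta^j,\qquad \gamma(\zeta):=\sum_{j=1}^nb_j\zeta^j,\qquad \beta:=\gamma/\alpha .
\]
The predictor is \emph{stable at} $\lambda\in\mathbb C$ if $\alpha-\lambda\gamma$ has no zero in $|\zeta|\le1$. Equivalently, all solutions of \eqref{eq:pc} with $G(q,p)=\lambda p$ decay. We always assume that the predictor is stable at $0$ and that $\beta(1)=1$. In particular it is not stable at $1$. Since $\beta(0)=0$, there is an integer $r\ge1$, the \emph{order}, such that
\begin{equation}\label{eq:order}
1-\beta(e^{-s})=\kappa s^r+O(s^{r+1}),\qquad \kappa\ne0 .
\end{equation}
The corrector enters through the matrices
\[
\Lambda(q):=D_pG(q,x_*(q)),\qquad S(q):=H\Lambda(I-\Lambda)^{-1}.
\]

The \emph{standard corrector} is $G=p-\omega P(q)\nabla_xU(q,p)$, where $\omega>0$ and the preconditioner $P$ is symmetric positive definite. We call the field iteration \emph{convergent} if the eigenvalues of $PH$ lie in $(0,2)$. This is the condition for local linear convergence when $\omega=1$. In that case
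\begin{equation}\label{eq:standard}
\Lambda=I-\omega PH,\qquad \operatorname{spec}\Lambda\subset(1-2\omega,1),\qquad S=(\omega P)^{-1}-H=S^T,
\end{equation}
and every point of $(1-2\omega,1)$ occurs as an eigenvalue for some convergent iteration.

The \emph{ASPC method} of length $n\ge2$ uses the standard corrector, $a_j=0$, and
\begin{equation}\label{eq:aspc}
b_j=\frac{(-1)^{j+1}j}{c_n}\binom{2n}{n-j},\qquad c_n:=\binom{2n-2}{n-1}.
\end{equation}

\subsection{Sharp Stability Conditions}

We begin with the algebra of the coefficients \eqref{eq:aspc}.

\begin{lem}\label{lem:algebra}
The ASPC predictor satisfies
\begin{equation}\label{eq:odd}
\beta(\zeta)-\beta(1/\zeta)=\frac n{c_n}\,(\zeta-\zeta^{-1})(2-\zeta-\zeta^{-1})^{n-1}.
\end{equation}
Moreover, $\beta(1)=1$, $\beta(-1)=-(2n-1)$, $r=2$, and $\kappa=n/(4n-6)$.
\end{lem}

\begin{proof}
For $j\in\mathbb Z$, set $u_j:=(-1)^{j+1}c_n^{-1}\binom{2n}{n-j}$. Then $u_{-j}=u_j$ and $b_j=ju_j$, and the binomial theorem gives
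\[
\sum_ju_j\zeta^j=-c_n^{-1}(2-\zeta-\zeta^{-1})^n .
\]
Applying $\zeta\,d/d\zeta$ proves \eqref{eq:odd}.

Next, $(n+j+1)u_{j+1}+(n-j)u_j=0$ for $j\ge0$, and $nu_0=-2(2n-1)$. Multiplying the recurrence by an arbitrary $f(j)$ and summing, we find
\[
\sum_{j\ge1}\big[(n+j)f(j-1)+(n-j)f(j)\big]u_j=2(2n-1)f(0).
\]
The choices $f(j)=2j+1$, $f(j)=(-1)^j$, and $f(j)=j(j+1)(2j+1)$ give, in turn,
\[
\beta(1)=1,\qquad \beta(-1)=-(2n-1),\qquad (4n-6)\sum_jj^2b_j+2n=0 .
\]
Since $n\ge2$, identity \eqref{eq:odd} yields $\sum_jjb_j=\beta'(1)=0$. Thus $r=2$ and $\kappa=-\frac12\sum_jj^2b_j=n/(4n-6)$.
\end{proof}

The next lemma says that $\beta$ is typically real in the sense of Rogosinski \cite{rogosinski32}.

\begin{lem}\label{lem:real}
For ASPC, $\im\beta(\zeta)$ has the sign of $\im\zeta$ whenever $|\zeta|\le1$. Furthermore, $\beta$ maps $[-1,1]$ onto $[-(2n-1),1]$.
\end{lem}

\begin{proof}
By \eqref{eq:odd},
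\begin{equation}\label{eq:imag}
\im\beta(e^{i\theta})=\frac n{c_n}\sin\theta\,(2-2\cos\theta)^{n-1},
\end{equation}
which is positive for $0<\theta<\pi$. The harmonic function $\im\beta$ vanishes on the real axis. By the minimum principle it is positive in the upper half disc, and conjugation treats the lower half. The Cauchy--Riemann equations then give $\beta'\ge0$ on $(-1,1)$. The endpoint values are those of Lemma~\ref{lem:algebra}.
\end{proof}

\begin{thm}\label{thm:frozen}
For every $n\ge2$, the ASPC predictor is stable at a real $\lambda$ if and only if
\[
-\frac1{2n-1}<\lambda<1 .
\]
Consequently, with frozen nuclei, ASPC is stable for all convergent field iterations if and only if $0<\omega\le n/(2n-1)$.
\end{thm}

\begin{proof}
Let $\lambda\ne0$. By Lemma~\ref{lem:real}, the equation $\beta(\zeta)=1/\lambda$ has a solution in the closed disc exactly when $1/\lambda\in[-(2n-1),1]$. The second assertion follows from \eqref{eq:standard}.
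\end{proof}

We now let the nuclei move. In the next theorem $q\in\R^d$, the starting values are arbitrary, and
\begin{equation}\label{eq:harmonic}
U=\tfrac12q\cdot Kq+\tfrac12(x-Xq)\cdot H(x-Xq).
\end{equation}
The matrices $K$, $H$, $P$ are constant, symmetric, and positive definite, and $X$ is constant.

\begin{thm}\label{thm:coupled}
Apply ASPC of any length $n\ge2$ to \eqref{eq:harmonic}.
\begin{enumerate}
\item[(a)] Suppose that $0<\omega\le1/2$, that the field iteration is convergent, and that $h^2\|K+X^THX\|<4$. Then all solutions are bounded. If no eigenvector of $K$ lies in $\ker X$, they tend to zero.
\item[(b)] If $\omega>1/2$, there is a system with $d=m=1$ and a convergent field iteration for which the scheme has exponentially growing solutions for every sufficiently small $h$.
\end{enumerate}
\end{thm}

\begin{proof}
After a linear change of the variable $x$, we may assume that $H=I$ and $\Lambda=\operatorname{diag}(\lambda_i)$. The scheme becomes
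\begin{gather*}
q_{k+1}-2q_k+q_{k-1}=-h^2\big(Kq_k-X^T(x_k-Xq_k)\big),\\
x_k=\Lambda\sum_jb_jx_{k-j}+(I-\Lambda)Xq_k .
\end{gather*}
Define
\begin{equation}\label{eq:g}
g_\lambda:=1-\frac{1-\lambda}{1-\lambda\beta},\qquad\text{so that}\qquad \im g_\lambda=-\frac{\lambda(1-\lambda)}{|1-\lambda\beta|^2}\,\im\beta .
\end{equation}
Consider a solution $z^k(q,x)$ with $1-\lambda_i\beta(1/z)\ne0$ for all $i$. It satisfies $x-Xq=-gXq$, where $g:=\operatorname{diag}(g_{\lambda_i}(1/z))$, and
\begin{equation}\label{eq:char}
(z+z^{-1}-2)q+h^2(K+X^TgX)q=0 .
\end{equation}

(a) Here $0<\lambda_i<1$. Suppose that there is a nontrivial solution with $|z|\ge1$. By Theorem~\ref{thm:frozen}, equation \eqref{eq:char} applies and $q\ne0$. Normalize $|q|=1$ and take the Hermitian product with $q$:
\begin{equation}\label{eq:scalar}
z+z^{-1}-2+h^2\Big(q^*Kq+\sum_ig_{\lambda_i}(1/z)\,|(Xq)_i|^2\Big)=0 .
\end{equation}
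If $z$ is real, Lemma~\ref{lem:real} gives $0\le g_{\lambda_i}<1$. The left side of \eqref{eq:scalar} is then positive for $z\ge1$, and it is negative for $z\le-1$ by the condition on $h$. Hence $z$ is not real, and we may assume that $\im z>0$.

In that case $\im(z+z^{-1})\ge0$, and $\im g_{\lambda_i}(1/z)>0$ by \eqref{eq:g} and Lemma~\ref{lem:real}. Taking imaginary parts in \eqref{eq:scalar} forces $|z|=1$ and $Xq=0$. By \eqref{eq:char}, $q$ is then an eigenvector of $K$.

Let $\mathcal N$ be the span of the eigenvectors of $K$ that lie in $\ker X$. The scheme splits into two parts. On $\mathcal N$ it is the ordinary Verlet method, whose solutions are bounded because $0<h^2K<4I$. The remaining recursion, on $\mathcal N^\perp\times\R^m$, has spectral radius less than one by the argument above.

(b) Take $H=X=1$, $K=\Omega^2$ with $\Omega>0$, and $1/\omega<P<2$. Then $\lambda=1-\omega P<0$. With $z=e^{ih\sigma}$, equation \eqref{eq:char} reads
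\[
f(\sigma,h):=\Omega^2-h^{-2}(2-2\cos h\sigma)+g_\lambda(e^{-ih\sigma})=0 .
\]
The function $f$ is analytic near $(\Omega,0)$, and $f(\sigma,0)=\Omega^2-\sigma^2$. Hence there is a root $\sigma=\sigma_1+i\sigma_2=\Omega+O(h)$. The mean value theorem gives
\[
0=\im f(\sigma_1,h)-(2\Omega+O(h))\sigma_2 .
\]
Using \eqref{eq:imag} and \eqref{eq:g}, we obtain
\begin{equation}\label{eq:rate}
\sigma_2=\frac n{2c_n}\,\frac\lambda{1-\lambda}\,\Omega^{2n-2}h^{2n-1}\,(1+O(h)).
\end{equation}
This is negative, so $|z|=e^{-h\sigma_2}>1$.
\end{proof}

We close the section with an order barrier for general predictors, analogous to Dahlquist's \cite{dahlquist63}. By \eqref{eq:standard}, its hypothesis is necessary for stability under all convergent iterations, whatever the value of $\omega$.

\begin{lem}\label{lem:barrier}
If a predictor is stable at every $\lambda$ in some interval $(1-\eta,1)$, then $r\le2$.
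\end{lem}

\begin{proof}
By \eqref{eq:order}, $1-\beta(e^{-s})=\kappa w^r$ for a local conformal coordinate $w=s+O(s^2)$. For $\epsilon>0$, the solutions of $\kappa w^r=-\epsilon$ lie on $r$ equally spaced rays that do not depend on $\epsilon$. If $r\ge3$, one of these rays satisfies $|\arg w|\le\pi/3$. For small $\epsilon$ the corresponding $s$ has positive real part. Thus $\beta$ takes the value $1+\epsilon$ inside the unit disc, and the predictor is unstable at $1/(1+\epsilon)$.
\end{proof}

\section{Error Estimates and Energy Drift}\label{sec:error}

We return to nonlinear systems on $\T^d$ and to general predictors. Throughout this section we assume that
\begin{equation}\label{eq:assume}
\text{the predictor is stable at each eigenvalue of $\Lambda(q)$, for all $q\in\T^d$.}
\end{equation}
Fix $R>0$, and let $k_*$ be any index such that $|v_k|\le R$ for $0\le k\le k_*$. The step $h$ is sufficiently small. All constants, including the bound on $h$, may depend on $R$, $U$, $G$, and the predictor. They do not depend on $h$ or $k_*$.

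Set $z_k:=(q_k,v_k)$ and $y_k:=x_*(q_k)$, and define the error terms
\[
\pi_k:=p_k-y_k,\qquad e_k:=x_k-y_k,\qquad \delta_k:=F_k+\nabla V(q_k).
\]
Differentiating \eqref{eq:scf} gives $D_x\nabla_qU=-X^TH$ at $x=x_*(q)$. Hence, for $|\pi_k|\le1$,
\begin{equation}\label{eq:linearize}
e_k=\Lambda(q_k)\pi_k+O(|\pi_k|^2),\qquad \delta_k=(X^TH\Lambda)(q_k)\,\pi_k+O(|\pi_k|^2).
\end{equation}
Let $\Phi_h$ be the Verlet map with the exact force $-\nabla V$. Then \eqref{eq:verlet} reads
\begin{equation}\label{eq:kick}
z_{k+1}=\Phi_h(z_k)+\Big(\frac{h^2}2\delta_k,\ \frac h2(\delta_k+\delta_{k+1})+O(h^3|\delta_k|)\Big).
\end{equation}
We use the following standard result of backward error analysis \cite[Chapter IX]{hlw}.

\begin{lem}\label{lem:bea}
There is a finite sum $E_h=E+h^2E_2+h^4E_4+\cdots$ of smooth functions on $\T^d\times\R^d$ whose Hamiltonian flow $\varphi_t$ satisfies $\Phi_h=\varphi_h+O(h^{r+2})$, uniformly on compact sets.
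\end{lem}

\begin{lem}\label{lem:bound}
For $0\le k\le k_*+1$, we have $|\pi_k|+|e_k|+|\delta_k|\le Ch^r$.
\end{lem}

\begin{proof}
For $k\ge n$, equation \eqref{eq:pc} gives
\begin{equation}\label{eq:recursion}
\pi_k=\sum_j(a_j\pi_{k-j}+b_je_{k-j})+\tau_k,\qquad \tau_k:=\sum_j(a_j+b_j)y_{k-j}-y_k .
\end{equation}
Put $\Pi_k:=(\pi_k,\dots,\pi_{k-n+1})$, and suppose that $|\Pi_{k-1}|\le1$.

The positions $q_{k-n},\dots,q_k$ are determined by $z_{k-n}$ and $\delta_{k-n},\dots,\delta_{k-1}$. By \eqref{eq:kick} and Lemma~\ref{lem:bea}, they differ from those of the smooth curve $\varphi_t(z_{k-n})$, sampled at $t=0,h,\dots,nh$, by $O(h^{r+2}+h^2|\Pi_{k-1}|)$. By \eqref{eq:order},
\[
(\alpha-\gamma)(e^{-s})=\alpha(1)\kappa s^r+O(s^{r+1}).
\]
Taylor expansion of $x_*$ along the curve therefore yields
\begin{equation}\label{eq:tau}
\tau_k=-\alpha(1)\kappa h^rL^rx_*(z_{k-n})+O(h^{r+1}+h^2|\Pi_{k-1}|).
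\end{equation}

Let $\mathcal A(q)$ be the block companion matrix with first row $(a_jI+b_j\Lambda(q))_{j=1}^n$. Its nonzero eigenvalues $z$ satisfy $\det(\alpha(1/z)I-\gamma(1/z)\Lambda(q))=0$. By \eqref{eq:assume} and compactness, there is a $\rho_0<1$ that exceeds the spectral radius of every $\mathcal A(q)$. Define
\[
|\Pi|_q^2:=\sum_{i\ge0}\rho_0^{-2i}\,|\mathcal A(q)^i\Pi|^2 .
\]
These norms are uniformly equivalent to the Euclidean norm, and they satisfy
\[
|\mathcal A(q)\Pi|_q\le\rho_0|\Pi|_q,\qquad |\Pi|_{q'}\le(1+C|q-q'|)\,|\Pi|_q .
\]
Consecutive positions differ by $O(h)$. Combining \eqref{eq:linearize}, \eqref{eq:recursion}, and \eqref{eq:tau}, we find
\[
|\Pi_k|_{q_k}\le\big(\rho_0+Ch+C|\Pi_{k-1}|\big)\,|\Pi_{k-1}|_{q_{k-1}}+Ch^r .
\]
Since $\Pi_{n-1}=0$, induction gives $|\Pi_k|\le Ch^r$. The other two bounds follow from \eqref{eq:linearize}.
\end{proof}

In particular $|z_{k+1}-z_k|\le Ch$ for $k\le k_*$. We can therefore remove the restriction $k\le k_*$ by a first-exit argument whenever our estimates keep $|v_k|\le R-1$.

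\begin{lem}\label{lem:force}
There is a $\rho<1$ such that, for $0\le k\le k_*$,
\[
\delta_k=-\kappa h^r\,(X^TS\,L^rx_*)(z_k)+O(h^{r+1}+\rho^kh^r).
\]
\end{lem}

\begin{proof}
Set $\pi_*:=-\kappa h^r(I-\Lambda)^{-1}L^rx_*$. Since $\gamma(1)=\alpha(1)$,
\[
\pi_*-\sum_j(a_jI+b_j\Lambda)\pi_*=\alpha(1)(I-\Lambda)\pi_*=-\alpha(1)\kappa h^rL^rx_* .
\]
Let $\widehat\Pi_k:=\Pi_k-(\pi_*(z_k),\dots,\pi_*(z_k))$. We subtract the last identity from \eqref{eq:recursion} and use \eqref{eq:linearize}, \eqref{eq:tau}, Lemma~\ref{lem:bound}, and $2r\ge r+1$. This gives
\[
\widehat\Pi_k=\mathcal A(q_k)\widehat\Pi_{k-1}+O(h^{r+1}),\qquad \widehat\Pi_{n-1}=O(h^r).
\]
Fix $\rho\in(\rho_0,1)$. The norms of the previous proof show that $|\widehat\Pi_k|\le C(h^{r+1}+\rho^kh^r)$. Now apply \eqref{eq:linearize}.
\end{proof}

These lemmas give the convergence of the scheme and its general drift law.

\begin{thm}\label{thm:drift}
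Assume \eqref{eq:assume}.
\begin{enumerate}
\item[(a)] Let $z(t)=(q(t),v(t))$ solve \eqref{eq:bo} with $z(0)=z_0$. For every $T>0$ and all sufficiently small $h$,
\[
\max_{t_k\le T}\Big(|z_k-z(t_k)|+|x_k-x_*(q(t_k))|\Big)\le C(T,z_0)\,h^{\min(r,2)} .
\]
\item[(b)] Define $\mathcal D:=-\kappa\,Lx_*\cdot S\,L^rx_*$. For all $k\le k_*$,
\begin{equation}\label{eq:drift}
E(z_k)-E(z_0)=h^{r+1}\sum_{j<k}\mathcal D(z_j)+O(h^2+t_kh^{r+1}).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(a) Choose $R>2+\sup_t|v(t)|$. By \eqref{eq:kick} and Lemma~\ref{lem:bound}, $z_{k+1}$ differs from the exact flow of $z_k$ over one step by $O(h^3+h^{r+1})$. The discrete Gronwall inequality and the first-exit argument bound $z_k-z(t_k)$. The bound on $x_k$ follows from $|e_k|\le Ch^r$.

(b) Lemma~\ref{lem:bea} gives $E_h\circ\Phi_h=E_h+O(h^{r+2})$, and $\nabla_vE_h=v+O(h^2)$. By \eqref{eq:kick}, Lemma~\ref{lem:force}, and the identity $Xv=Lx_*$,
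\begin{equation}\label{eq:step}
\begin{split}
E_h(z_{k+1})-E_h(z_k)&=\frac h2\,v_k\cdot(\delta_k+\delta_{k+1})+O(h^{r+2})\\
&=h^{r+1}\mathcal D(z_k)+O(h^{r+2}+\rho^kh^{r+1}).
\end{split}
\end{equation}
We sum over $k$ and use $E_h-E=O(h^2)$.
\end{proof}

\begin{rem}\label{rem:cubic}
Suppose that $r=2$ and that $S$ is symmetric. Then
\[
\mathcal D=\frac\kappa2\,(Xv)\cdot(v\cdot\nabla S)(Xv)-\frac\kappa2\,L\big(Xv\cdot SXv\big).
\]
The second term telescopes into the error term of \eqref{eq:drift}. The drift of order $h^2$ is thus caused by the variation of $S$ along the trajectory. For induced dipoles with polarizability matrix $A$ and interaction tensor $\mathsf T(q)$, one has $H=A^{-1}+\mathsf T(q)$ and $P=A$. Hence $\nabla S=-\nabla\mathsf T$, which does not vanish.
\end{rem}

When the response matrices are constant, the drift of ASPC disappears up to its order of reversibility. The proof uses the total-derivative argument of Hairer and Lubich \cite{hl04}.

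\begin{thm}\label{thm:friction}
Let $U=V(q)+\frac12(x-x_*(q))\cdot H(x-x_*(q))$, with $H$ and $P$ constant and with arbitrary smooth $V$ and $x_*$. Suppose that the field iteration is convergent and that $0<\omega\le n/(2n-1)$. Then ASPC of length $n$ satisfies, for all $k\le k_*$,
\begin{equation}\label{eq:friction}
E(z_k)-E(z_0)=-\frac n{c_n}h^{2n}\sum_{j<k}\big(L^nx_*\cdot S\,L^nx_*\big)(z_j)+O(h^2+t_kh^{2n}).
\end{equation}
If $\omega\le1/2$, then $S$ is positive definite, so the leading term is dissipative.
\end{thm}

\begin{proof}
Assumption \eqref{eq:assume} holds by Theorem~\ref{thm:frozen}. In the present case $F_k=-\nabla V(q_k)+X(q_k)^THe_k$, and for $k\ge n$ the relations
\begin{equation}\label{eq:exact}
x_k-\Lambda\sum_jb_jx_{k-j}=(I-\Lambda)y_k,\qquad He_k=-S\Big(x_k-\sum_jb_jx_{k-j}\Big)
\end{equation}
hold exactly. We proceed in three steps.

\medskip\noindent\textbf{Step 1: The discrete solution is smooth.}
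Let $\Delta$ be the backward difference. We claim that, for each $l\ge1$,
\begin{equation}\label{eq:smooth}
|\Delta^lq_k|+|\Delta^lx_k|\le C_lh^l\qquad\text{for } C_l\log(1/h)\le k\le k_* .
\end{equation}
The case $l=1$ follows from Lemma~\ref{lem:bound}.

Suppose that \eqref{eq:smooth} holds up to order $l$. The local interpolation polynomials of degree $l$ then have bounded derivatives, so $\Delta^{l-1}F_k=O(h^{l-1})$. Hence
\[
\Delta^{l+1}q_{k+1}=h^2\Delta^{l-1}F_k=O(h^{l+1}),
\]
and interpolation of degree $l+1$ gives $\Delta^{l+1}y_k=O(h^{l+1})$. By \eqref{eq:exact}, $\Delta^{l+1}x_k$ solves a stable constant-coefficient recursion with a source of size $O(h^{l+1})$ and bounded starting values. After $O(\log(1/h))$ further steps it is $O(h^{l+1})$. This proves the claim.

By \eqref{eq:step}, any $O(\log(1/h))$ consecutive steps change $E$ by $O(h^2)$. We may therefore discard that many steps at each end of the trajectory.

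\medskip\noindent\textbf{Step 2: Continuous equations.}
Let $N=3n+2$. We glue the local interpolation polynomials of degree $N$ with a smooth partition of unity of width $h$. By \eqref{eq:smooth} for $l\le N+1$, this produces interpolants $q(t)$ and $x(t)$ whose derivatives of orders $1,\dots,N$ are bounded. Put $e(t):=x(t)-x_*(q(t))$. The residuals
\begin{gather*}
h^{-2}\big(q(t+h)-2q(t)+q(t-h)\big)+\nabla V(q)-X^THe,\\
He+S\Big(x(t)-\sum_jb_jx(t-jh)\Big)
\end{gather*}
vanish on the grid and have bounded derivatives of order $N-2=3n$. By Rolle's theorem, they and their first $n$ derivatives are $O(h^{2n})$.

Write $1-\beta(e^{-s})=\sum_{l\ge2}\kappa_ls^l$. Taylor expansion gives
\begin{align}
\ddot q+\sum_{l=1}^{n-1}\frac{2h^{2l}}{(2l+2)!}\,q^{(2l+2)}+\nabla V(q)&=X^THe+O(h^{2n}),\label{eq:cont1}\\
He&=-S\sum_{l=2}^{2n-1}\kappa_lh^lx^{(l)}+O(h^{2n}).\label{eq:cont2}
\end{align}
Differentiating the residuals shows that $e^{(i)}=O(h^2)$ for $i\le n$, and that the first $n-2$ derivatives of $\ddot q+\nabla V(q)$, together with the function itself, are $O(h^2)$. Consequently,
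\begin{equation}\label{eq:derivs}
x^{(n)}=L^nx_*(q,\dot q)+O(h^2),\qquad v_k=\dot q(t_k)+O(h^2).
\end{equation}

\medskip\noindent\textbf{Step 3: The modified energy.}
By \eqref{eq:odd}, $\kappa_l=0$ for odd $l<2n-1$, and $\kappa_{2n-1}=(-1)^{n-1}n/c_n$. We multiply \eqref{eq:cont1} by $\dot q$ and use $X\dot q=\dot x-\dot e$ and \eqref{eq:cont2}.

The products $\dot q\cdot q^{(2l+2)}$ and $\dot e\cdot He$ are total derivatives. Since $S$ is constant and symmetric, so is $\dot x\cdot Sx^{(l)}$ for even $l$. Finally, $\dot x\cdot Sx^{(2n-1)}$ equals $(-1)^{n-1}x^{(n)}\cdot Sx^{(n)}$ plus a total derivative. Hence there is a function $\widetilde E(t)=E(q,\dot q)+O(h^2)$ such that
\[
\frac{d\widetilde E}{dt}=-\frac n{c_n}h^{2n-1}\,x^{(n)}\cdot Sx^{(n)}+O(h^{2n}).
\]
We integrate, insert \eqref{eq:derivs}, and replace the integral by its Riemann sum. This proves \eqref{eq:friction}. If $\omega\le1/2$, the eigenvalues of $\omega PH$ are less than one, so $S=(\omega P)^{-1}-H>0$.
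\end{proof}

\begin{rem}
The friction in \eqref{eq:friction} acts on the $n$th time derivative of $x_*$. As \eqref{eq:rate} shows, a mode of frequency $\Omega$ is damped at a rate proportional to $\Omega^{2n-2}$. Even in this favorable case, a single friction coefficient does not describe all modes.
\end{rem}

\section{An Explicit Example}\label{sec:example}

It remains to show that the sum in \eqref{eq:drift} can grow linearly in time. Fix a predictor of order $r$. Since it is stable at $0$, we can choose $\varepsilon\in(0,1/3)$ so that it is stable on $[0,3\varepsilon]$. Let $d=m=1$, and define
\begin{equation}\label{eq:example}
\begin{gathered}
U=\tfrac12H(q)(x-\sin q)^2,\qquad H(q)=1-\varepsilon(2+\sin2q),\\
G(q,p)=p-\partial_xU(q,p).
\end{gathered}
\end{equation}
Then $x_*=\sin q$, $V=0$, and $S=\Lambda=\varepsilon(2+\sin2q)$. In particular \eqref{eq:assume} holds. The exact motion is uniform translation through the periodic box. Define the nonzero constant
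\[
B:=\begin{cases}-(-1)^{(r-1)/2}\,\kappa\varepsilon,& r\text{ odd},\\[2pt] -(-1)^{r/2}\,\kappa\varepsilon/4,& r\text{ even}.\end{cases}
\]

\begin{thm}\label{thm:example}
Let $\nu$ solve $\nu'=B\nu^r$ on $[0,s_*]$, with $\nu(0)=v_0$. For all sufficiently small $h$, the scheme \eqref{eq:scheme} applied to \eqref{eq:example} satisfies
\[
v_k=\nu(h^rt_k)+O(h)\qquad\text{for } 0\le t_k\le s_*h^{-r}.
\]
\end{thm}

\begin{proof}
Take $R>2+\max|\nu|$, and set $\psi(q):=-\kappa\,\Lambda(q)\cos q\,\sin^{(r)}q$. The mean of $\psi$ over a period is $B$, because $\Lambda\cos^2q$ has mean $\varepsilon$ and $\Lambda\sin q\cos q$ has mean $\varepsilon/4$. Since $L=v\partial_q$, Lemma~\ref{lem:force} and \eqref{eq:verlet} give
\[
v_{k+1}-v_k=h^{r+1}v_k^r\psi(q_k)+O(h^{r+2}+\rho^kh^{r+1}).
\]
Let $\Theta$ be a periodic primitive of $\psi-B$, and put $w_k:=v_k-h^rv_k^{r-1}\Theta(q_k)$. Using $q_{k+1}-q_k=hv_k+O(h^2)$, we obtain
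\[
w_{k+1}-w_k=h^{r+1}Bw_k^r+O(h^{r+2}+\rho^kh^{r+1}).
\]
This is Euler's method for $\nu'=B\nu^r$, with step $h^{r+1}$. Over $s_*h^{-r-1}$ steps the defects sum to $O(h)$. The discrete Gronwall inequality and the first-exit argument complete the proof.
\end{proof}

\begin{cor}\label{cor:final}
\begin{enumerate}
\item[(a)] Consider ASPC with any $n\ge2$ and any $\omega\in[1/2,n/(2n-1)]$. For the system \eqref{eq:example}, with $P=1/\omega$, the field iteration is convergent and
\[
v_k=\frac{v_0}{1-Bv_0h^2t_k}+O(h),\qquad B=\frac{n\,\varepsilon}{8(2n-3)} .
\]
This holds uniformly as long as $h^2t_k$ is bounded and $Bv_0h^2t_k$ stays bounded away from $1$ from below. If $v_0>0$ and $h$ is small, the energy exceeds any prescribed multiple of its initial value before the time $1/(Bv_0h^2)$. If $v_0<0$, the energy decreases on the same time scale.
\item[(b)] Consider any predictor that is stable on some interval $(1-\eta,1)$. For the system \eqref{eq:example} with $v_0\ne0$, the energy changes by an amount independent of $h$ within a time $O(h^{-2})$.
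\end{enumerate}
\end{cor}

\begin{proof}
In (a), $0<PH<1/\omega\le2$. Apply Theorem~\ref{thm:example} with the values of $r$ and $\kappa$ from Lemma~\ref{lem:algebra}. For (b), combine Theorem~\ref{thm:example} with Lemma~\ref{lem:barrier}.
\end{proof}

Thus lengthening the ASPC predictor does not improve the order of the worst-case drift. It only lowers the constant $\kappa$, from $1$ at $n=2$ toward $1/4$. By Theorem~\ref{thm:drift} and Corollary~\ref{cor:final}(b), ASPC already attains the best order possible among predictors that are stable for all convergent iterations.

\begin{rem}
The drift density in Remark~\ref{rem:cubic} is odd in $v$. It therefore averages to zero on an orbit that retraces itself, such as the vibration of a diatomic molecule, and under any invariant measure that is even in $v$. Our lower bounds are worst-case statements, and we do not determine the drift of ergodic systems beyond \eqref{eq:drift}. We also do not treat the marginally stable, exactly reversible recursion of \cite{niklasson06}, or modified forces such as the Harris--Foulkes force used in \cite{kuehne07}.
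\end{rem}

\end{document}
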